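\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Resp}{\mathrm{Resp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathrm{sd}}

\begin{document}
\title{Near-Optimal Information Design in\\ Bayesian Routing Games on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a congested network with an uncertain state, in which several information systems send different signals to their subscribers. Which signals minimize the expected travel time in equilibrium? We give a polynomial-time approximation scheme for this problem on arbitrary multi-commodity networks, for any fixed number of information systems and polynomial costs of any fixed degree. It applies when the number of states is fixed, and also when arbitrarily many states change the edge capacities by bounded factors. With one origin-destination pair, it extends to travelers who choose their subscriptions, and it yields an additive approximation scheme for fully individual route recommendations. The algorithm rests on a compression theorem. Under bounded capacity shocks, each system can replace its signal by a list of $N$ sampled states, without knowing the network, so that the equilibrium cost changes by a factor within $1\pm\eps$ in every routing game. The length $N=\exp(\eps^{-O(1)})$ does not depend on the network, the state space, or the original signals, and its exponential growth is unavoidable.

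\vspace{0.2cm}
\noindent\textbf{Index Terms}: Nonatomic games; Transportation networks; Information design; Approximation algorithms.
\end{abstract}

\section{Introduction}
A traffic information system (TIS) influences congestion by what it tells its subscribers. Telling everyone everything is often not the best policy, because travelers who hold the same information crowd onto the same routes. A transportation authority may therefore wish to send different, correlated signals to different groups.

Wu, Amin, and Ozdaglar \cite{WAO} developed the equilibrium theory of this setting. They take the joint distribution of states and signals as given, and determine how the value of each TIS depends on its number of subscribers. They close with two questions: what happens when a TIS is changed or a new one enters, and how should the information structure be designed?

The design problem is difficult for two reasons. First, the best signal for one population depends on what the others do, hence on what they believe, and so on. The usual remedy is to recommend actions directly, but the action of a population is a flow, and there is a continuum of flows whose dimension grows with the network. Second, Bhaskar, Cheng, Ko, and Swamy \cite{BCKS} proved that, already for one public signal and affine costs, it is NP-hard to improve on the trivial approximation factor $4/3$. Accordingly, the known algorithms with guarantees treat few routes, or public signals with few states.

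In this article, we show that neither the network nor the interaction of beliefs is an obstacle to approximation. The problem can be solved to any fixed accuracy in polynomial time on every network, provided that the uncertainty consists of a fixed number of arbitrary factors together with bounded capacity shocks.

\subsection{Our Model and Contributions}
We use the Bayesian routing game of \cite{WAO}, with $I$ populations and polynomial edge costs. The designer chooses the signals of some TISs, while the other TISs may be incumbents whose signals are given. Each design is evaluated at its exact Bayesian Wardrop equilibrium (Section~\ref{sec:model}).

Our main tool is a descent inequality for the potential function (Lemma~\ref{lem:descent}). Suppose that each population draws a few samples from its belief and moves slightly toward a regularized best response to them. Then the potential decreases, unless it is already nearly minimal. Neither the number of samples nor the step size depends on the network (Section~\ref{sec:approx}).

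Iterating this step gives the compression theorem (Theorem~\ref{thm:compress}). A TIS reports a few sampled states, together with samples of what the other TISs would report, recursively to a bounded depth. The same reports approximately preserve the total cost of each population in all routing games at once. Under bounded capacity shocks, messages of $\exp(\tilde O(\eps^{-2}))\log|\cS|$ bits suffice, where $\cS$ is the state space. Theorem~\ref{thm:lower} shows that $\exp(\Omega(\eps^{-1/5}))\log|\cS|$ bits are necessary, even for a single game (Section~\ref{sec:compress}).

Our main result is the approximation scheme (Theorem~\ref{thm:ptas}). The short messages decode into a polynomial-size set of candidate flows that serves all information structures simultaneously. The descent inequality then provides linear constraints which certify that a distribution over these flows is close to an equilibrium, and the design problem reduces to linear programming. The scheme cannot be made fully polynomial unless P${}={}$NP (Proposition~\ref{prop:hard}). Finally, $O(\eps^{-2})$ populations reproduce the cost of any individual recommendation policy up to an additive error $\eps$. This gives an additive approximation scheme for private signaling (Theorem~\ref{thm:private}; Section~\ref{sec:design}).

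Section~\ref{sec:conclude} discusses the scope of the results. Proofs that are not in the text appear in the appendices.

\subsection{Related Work}
\emph{Information design in routing.} Building on \cite{KG,BM}, the papers \cite{DKM,TT,WA} solve the design problem on particular small networks. For public signals, the hardness result of \cite{BCKS} concerns unboundedly many states that change the free-flow times. Griesbach, Hoefer, Klimm, and Koglin \cite{GHKK} study affine costs with uncertain free-flow times. They show that full revelation is an optimal public policy on single-commodity series-parallel networks, and they solve parallel edges with constantly many states and commodities. In \cite{GHKK2}, they give a fully polynomial scheme for public signals with two demand levels. For private signals, Zhu and Savla \cite{ZS} obtain a hierarchy of semidefinite relaxations, whose first level is exact for two affine links. Zhou, Nguyen, and Xu \cite{ZNX} treat atomic singleton games with constantly many resources. Koessler, Scarsini, and Tomala \cite{KST,KST2} characterize the outcomes of private signaling and approximate them with finitely many populations. Theorem~\ref{thm:private}(a) is a version of their approximation with a rate that does not depend on the number of routes. To our knowledge, no approximation scheme was known on general networks for non-public signals, or for unboundedly many capacity states.

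\emph{Sampling methods.} Replacing a distribution by a small sample is a standard device for equilibria \cite{LMM,Barman} and for public signaling \cite{CCDEHT}. For one population, our algorithm is close in spirit to the last of these. With several populations, a belief also concerns the other signals, which are themselves being designed, so there is no given finite set from which to sample. Our recursion constructs that set. The iteration is a regularized Frank--Wolfe method \cite{FW}, related to sampled fictitious play \cite{LES}. Unrolling an iteration into a tree of bounded size is familiar from sublinear algorithms \cite{PR}. Lemma~\ref{lem:stable} is a coarse Bayesian counterpart of the square-root stability of Wardrop costs, for which Cheng and Jiang \cite{CJ} give sharp bounds.

\emph{Approximation of information structures.} Beliefs of arbitrarily high order can matter in general games \cite{Rub}. Even for zero-sum games, no bounded number of signals approximates all information structures uniformly over games. This follows from the work of Gensbittel, P\k{e}ski, and Renault \cite{GPR}, who name potential games as a class for further study. Finite approximations for a given team problem appear in \cite{SYL}, and for a given communication game in \cite{BEHR}. Theorem~\ref{thm:compress} is uniform over games of unbounded dimension.

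\section{Motivating Example}
A unit demand travels on two parallel routes. The first has cost $ax$ at load $x$, where $a$ equals $1$ or $3$ with equal probability. The second has cost $1$. After any public signal, travelers fill the first route until its expected cost is $1$. Thus every public policy has social cost $1$.

Now reveal $a$ to one third of the travelers, and nothing to the rest. The uninformed travelers put $5/12$ units on the first route, and the informed travelers join them exactly when $a=1$. That route then costs $3/4$ or $5/4$, so these choices form an equilibrium. The social cost falls to $23/24$.

To search over all designs, we must allow both populations to receive noisy and correlated signals. A population then needs to know the distribution of $a$ times the total load, given its signal. A few sampled values of $a$ give a first estimate of its best action. A few sampled pairs, each consisting of a value of $a$ and the first estimate of the other population, give a better one. We will show that a bounded number of such rounds suffices on every network.

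\section{Model}\label{sec:model}
\subsection{Environment}
The network is a directed graph with edge set $\cE$. It has finitely many origin-destination (o-d) pairs, with distinct endpoints and total demand $D>0$. Travelers may use any path between their endpoints. The state $s$ is drawn from a finite set $\cS$ according to a prior $p$. The edge costs have the form
\begin{equation}\label{eq:cost}
c_e^s(x)=\sum_{z=1}^{J}\theta_z(s)\Big(b_{ez}+\sum_{j=1}^{d}a_{ezj}(s)\,x^j\Big),
\qquad \ua_{ezj}\le a_{ezj}(s)\le\kappa\,\ua_{ezj}.
\end{equation}
All coefficients are nonnegative, and no $c_e^s$ is identically zero. We call $\theta_1,\dots,\theta_J$ the \emph{factors}, $d\ge1$ the \emph{degree}, and $\kappa\ge1$ the \emph{spread}. This form covers the following cases.
\begin{itemize}
\item[-] \emph{Few states.} Arbitrary polynomial costs with nonnegative coefficients are obtained with $J=|\cS|$ and $\kappa=1$, by taking the indicators of the states as factors.
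\item[-] \emph{Capacity shocks.} Suppose that the costs are of Bureau of Public Roads type, $b_e(1+0.15(x/u_e^s)^4)$, and that each capacity $u_e^s$ varies by at most a factor $u$. Then $J=1$, $\theta\equiv1$, and $\kappa=u^4$, for any number of states and any correlation between edges.
\item[-] \emph{Major incidents.} If, in addition, $n$ edges have unrestricted state-dependent coefficients, then $J=1+n(d+1)$ suffices.
\end{itemize}

There are $I$ populations, one for each TIS. A size vector $\lambda$ specifies the fraction of each o-d demand that belongs to each population. Let $\cQ^i(\lambda)\subset\mathbb{R}_+^{\cE}$ be the polytope of edge loads that population $i$ can generate by routing its demand.

An \emph{information structure} is a distribution $\pi$ on $\cS\times\cT^1\times\dots\times\cT^I$ with marginal $p$, where the signal sets $\cT^i$ are finite. All members of population $i$ observe $t^i\in\cT^i$. A \emph{garbling} of $\pi$ is obtained when each TIS passes its own signal through a randomized map, with independent randomization across TISs.

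\subsection{Bayesian Routing Game}
A strategy profile $q$ consists of maps $q^i:\cT^i\to\cQ^i(\lambda)$. It induces the random load $w=\sum_iq^i(t^i)$. For any random load $w$, the \emph{potential} and the \emph{social cost} are
\[
\Phi(w)=\EE\,\phi^s(w),\quad\text{where }\ \phi^s(w)=\sum_e\int_0^{w_e}c_e^s(x)\,dx,
\qquad\text{and}\qquad C(w)=\EE\ip{c^s(w)}{w}.
\]
We also write $\Phi(q)$ and $C(q)$. For a triple $h=(e,z,j)$, put $\alpha_h(s)=\theta_z(s)a_h(s)$. The total congestion delay is $G^s(w)=\sum_h\alpha_h(s)w_e^{j+1}$. From \eqref{eq:cost},
\begin{equation}\label{eq:compare}
\Phi(w)\le C(w)\le(d+1)\Phi(w),\qquad \EE\,G^s(w)\le C(w).
\end{equation}

As in \cite{WAO}, we consider two settings. Under \emph{fixed subscriptions}, $\lambda$ is given, and in a Bayesian Wardrop equilibrium each traveler takes a route of least expected cost given her signal. Under \emph{free adoption}, there is one o-d pair, and each traveler also chooses a TIS of least expected cost before signals are sent. In that setting, the profiles for all size vectors are feasible. In both settings, a feasible load $w$ is an equilibrium exactly when
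\begin{equation}\label{eq:VI}
\EE\ip{c^s(w)}{v-w}\ge0\qquad\text{for every feasible load }v.
\end{equation}
The feasible loads form a convex set, so the equilibria are the minimizers of $\Phi$; compare \cite[Theorems 1 and 4]{WAO}. Let $\Psi(\pi)$ be the minimum, and let $\Psi(\pi,\lambda)$ be the minimum for a given $\lambda$. All equilibria have the same social cost $C^*(\pi)$, as Lemma~\ref{lem:stable} shows with $\delta=0$. Under fixed subscriptions, $K^i(\pi)=\EE\ip{c^s(w)}{q^i}$ denotes the total cost of population $i$ in an equilibrium. Thus $C^*(\pi)=\sum_iK^i(\pi)$.

\subsection{Design Problem}
A possibly empty subset of the TISs are \emph{incumbents}. Each has at most $B$ signals, and their signal profile $t^0$ has a given law $p_0(t^0\mid s)$. For example, an uninformed population is an incumbent with one signal. The designer chooses finite signal sets for the other TISs, and a joint law $\sigma(s,t^+)$ of the state and their signals, with marginal $p$. The resulting \emph{design} is
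\[
\pi(s,t^0,t^+)=p_0(t^0\mid s)\,\sigma(s,t^+).
\]
A designer who observes the incumbents' signals is covered by including $t^0$ in the state. Let $\OPT$ be the infimum of $C^*(\pi)$ over all designs, with no bound on the number of signals. The input lists the graph, the demands, the states, and all the data above as rational numbers.

\section{Equilibrium Approximation}\label{sec:approx}
In this section, we show that a nearly minimal potential determines the equilibrium cost, and that the potential can be reduced by using a bounded number of samples.

\subsection{Stability of Equilibrium Costs}
For bounded random loads $v$ and $w$, define $\rho(v,w)=\sum_h\EE\big[\alpha_h(s)\,|v_e^{j+1}-w_e^{j+1}|\big]$.

\begin{lemma}\label{lem:stable}
Let $H\ge C(w)$ and $0\le\delta\le1$. If $\EE\ip{c^s(w)}{v-w}\ge0$ and $\Phi(v)\le\Phi(w)+\delta H$, then
\[
|C(v)-C(w)|\le\delta H+\rho(v,w)\le6d\sqrt\delta\,H .
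\]
\end{lemma}

\subsection{Sampled Responses}
Until the end of Section~\ref{sec:compress}, we assume that $\theta_z(s)\in[1,M]$ for some $M$. Positive factors can be rescaled to this range, and Lemma~\ref{lem:prelim} will deal with zeros. Given an \emph{accuracy} $\delta\in(0,1/5]$, set
\begin{equation}\label{eq:param}
\eta=\frac{\delta}{5(d+1)},\qquad\gamma=\frac{\eta}{4d\kappa I},\qquad
k=\Big\lceil\big(8\kappa^2I/\eta^2\big)^d\Big\rceil .
\end{equation}

The \emph{label} of a signal $t^i$ is the vector $\EE[\theta(s)\mid t^i]$, with each coordinate rounded up to a power of $1+\eta$. Labels lie in a set $\cL$ of size $(1+\lceil\log_{1+\eta}M\rceil)^J$. A \emph{$z$-sample} of $t^i$ is a fresh draw of $(s,t^{-i})$ with probability proportional to $\theta_z(s)\pi(s,t^i,t^{-i})$. Under capacity shocks alone there is only one label, and a sample is a draw from the interim belief.

Consider a label $m$ and a list of states and loads $(s_{zl},x_{zl})$, for $z\le J$ and $l\le k$. Define an estimated cost vector and a regularizer by
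\[
\hat c_e=\sum_zm_z\Big(b_{ez}+\frac1k\sum_{l=1}^k\sum_{j=1}^da_{ezj}(s_{zl})\,(x_{zl})_e^j\Big),
\qquad R_m(y)=\sum_hm_z\,\ua_h\,y_e^{j+1}.
\]
The \emph{response} $\Resp^i_\lambda\big(m;(s_{zl},x_{zl})\big)$ is a point $y\in\cQ^i(\lambda)$ that minimizes
\begin{equation}\label{eq:response}
\ip{\hat c}{y}+\eta R_m(y)
\end{equation}
within a factor $1+\eta$. It is chosen by a fixed deterministic rule that does not depend on $\pi$. We write $\Resp^i_\lambda(m)$ for the response when all $x_{zl}$ are zero.

With a bounded number of samples, many edges of a large network will be estimated badly, and an exact best response would concentrate on the underestimated ones. The regularizer prevents this concentration. It costs little in comparison with an equilibrium, because the load of one population never exceeds the total load.

\begin{lemma}\label{lem:descent}
Fix $\pi$. Let $q$ be a profile with sizes $\lambda$ and load $w$, and let $q^*$ be a profile with sizes $\lambda'$. Let population $i$ draw $k$ independent $z$-samples $(s_{zl},t^{-i}_{zl})$ of its signal for each $z$, and put
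\[
y^i=\Resp^i_{\lambda'}\big(m;\,(s_{zl},\,w(t^i,t^{-i}_{zl}))\big),
\]
where $m$ is the label of $t^i$. Then
\begin{equation}\label{eq:descent}
\sum_{i=1}^I\Big[\Phi\big(w+\gamma(y^i-q^i)\big)-\Phi(w)\Big]\le\gamma\big[(1+\delta)\Phi(q^*)-(1-\delta)\Phi(q)\big].
\end{equation}
\end{lemma}

We use \eqref{eq:descent} twice: to construct an approximate equilibrium in Section~\ref{sec:compress}, and to certify one in Section~\ref{sec:design}.

\section{Compression of Information Structures}\label{sec:compress}
\subsection{Short Messages}
Given $t^i$, TIS $i$ generates messages $\mu_0^i,\mu_1^i,\dots$ by using its own randomness. The message $\mu_0^i$ is the label of $t^i$. To form $\mu_{n+1}^i$, it draws $k$ independent $z$-samples $(s_{zl},t^{-i}_{zl})$ for each $z$. For each sample, it independently simulates the messages $\mu^{-i}_{n,zl}$ that the other TISs would generate from $t^{-i}_{zl}$. It then sets
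\[
\mu_{n+1}^i=\Big(\mu_n^i,\ \big(s_{zl},\,\mu^{-i}_{n,zl}\big)_{z,l}\Big).
\]
By induction, $\mu_n^i$ is a word of a fixed format over $\cS\cup\cL$, with length at most $(1+JkI)^n$. Its law does not depend on the network, the demands, $\lambda$, or the coefficients $a$ and $b$.

Given a game and a size vector, we decode the messages by $q_0^i(\mu_0^i)=\Resp^i_\lambda(\mu_0^i)$ and
\begin{equation}\label{eq:decode}
\begin{split}
q^i_{n+1}(\mu^i_{n+1})&=\Big(1-\frac\gamma I\Big)q_n^i(\mu_n^i)+\frac\gamma I\,\Resp^i_\lambda\big(\mu_0^i;(s_{zl},x_{zl})\big),\\
x_{zl}&=q_n^i(\mu_n^i)+\sum_{i'\ne i}q_n^{i'}(\mu^{i'}_{n,zl}).
\end{split}
\end{equation}
The decoder is defined on all words of the right format, and it does not depend on $\pi$. Put
\[
A=2(d+1)\kappa I^d/\eta,\qquad T=\big\lceil(2I/\gamma)\ln(A/\delta)\big\rceil,\qquad N=(1+JkI)^T .
\]

\begin{proposition}\label{prop:decode}
For every $\pi$ and $\lambda$, the decoded profile satisfies $\Phi(q_T)\le(1+4\delta)\Psi(\pi,\lambda)$.
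\end{proposition}

\begin{proof}
Let $q^*$ attain $\Psi=\Psi(\pi,\lambda)$. Appendix~\ref{app:compress} verifies the initial bound $\Phi(q_0)\le A\Psi$.

Consider the information structure in which population $i$ observes $(t^i,\mu_n^i)$. Both $q_n$ and $q^*$ are profiles for it. Given $t^i$, the message $\mu_n^i$ is independent of the state and of the other signals and messages. Hence the enlarged signal has label $\mu_0^i$. Moreover, a $z$-sample of it consists of a $z$-sample of $t^i$ and freshly generated messages of the other TISs. The response in \eqref{eq:decode} is therefore the vector $y^i$ of Lemma~\ref{lem:descent}.

If $w$ is the load of $q_n$, then the load of $q_{n+1}$ is the average of the $I$ loads $w+\gamma(y^i-q_n^i)$. Put $\bar\Psi=\frac{1+\delta}{1-\delta}\Psi\le(1+3\delta)\Psi$. Convexity and \eqref{eq:descent} give
\[
\Phi(q_{n+1})-\bar\Psi\le\big(1-\gamma(1-\delta)/I\big)\big(\Phi(q_n)-\bar\Psi\big).
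\]
Thus $\Phi(q_T)\le\bar\Psi+e^{-\gamma T/(2I)}A\Psi\le(1+4\delta)\Psi$.
\end{proof}

Travelers need not use the decoder. The next theorem concerns their exact equilibrium when they receive only the short messages.

\begin{theorem}\label{thm:compress}
Fix $I,d,J,\kappa$. For each $\eps\in(0,1)$ there is a number
\[
N=\exp\big(O(\eps^{-2}\log^2(2/\eps))\big)
\]
with the following property. For any $\cS$ and any $\theta:\cS\to[1,M]^J$, every information structure $\pi$ has a garbling $\pi'$ whose signals are words of length at most $N$ over $\cS\cup\cL$, such that
\[
\sum_{i=1}^I\big|K^i(\pi')-K^i(\pi)\big|\le\eps\,C^*(\pi)
\]
simultaneously for all networks, demands, size vectors, and costs \eqref{eq:cost} with these factors. In addition, $|C^*(\pi')-C^*(\pi)|\le\eps\,C^*(\pi)$ under both fixed subscriptions and free adoption.
\end{theorem}

\begin{proof}
Take $\delta=\eps^2/(144d^2)$, and let $\pi'$ be the law of $(s,\mu_T^1,\dots,\mu_T^I)$. The bound on $N$ follows from \eqref{eq:param}. Let $q$ and $q'$ be equilibria for $\pi$ and $\pi'$, with loads $w$ and $v$. The conditional means $\EE[q'^i\mid t^i]$ form a feasible profile for $\pi$, so \eqref{eq:VI} gives $\EE\ip{c^s(w)}{v-w}\ge0$. Proposition~\ref{prop:decode}, applied with the sizes of $q$, gives $\Phi(v)\le\Phi(w)+4\delta C(w)$. By Lemma~\ref{lem:stable},
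\begin{equation}\label{eq:close}
|C(v)-C(w)|\le4\delta C(w)+\rho(v,w)\le\eps C(w).
\end{equation}

Under fixed subscriptions, write
\[
K^i(\pi')-K^i(\pi)=\EE\ip{c^s(w)}{q'^i-q^i}+\EE\ip{c^s(v)-c^s(w)}{q'^i}.
\]
The first terms are nonnegative because $q$ is an equilibrium. By convexity, their sum over $i$ is at most $\Phi(v)-\Phi(w)\le4\delta C(w)$. The absolute values of the second terms sum to at most $\rho(v,w)$, because $x|x^j-y^j|\le|x^{j+1}-y^{j+1}|$ for $x,y\ge0$. Now apply \eqref{eq:close}.
\end{proof}

By induction, the law of $\mu_n^i$ depends only on the first $n+1$ orders of beliefs of $t^i$. Hence the joint law of the state and the first $O(\eps^{-2}\log(2/\eps))$ orders of beliefs determines the equilibrium cost up to relative error $\eps$, however large the network is.

\subsection{Necessary Message Length}
The exponential dependence on $\eps$ cannot be removed, even if the garbling is tailored to one game.

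\begin{theorem}\label{thm:lower}
Suppose that $n=\lfloor(23040\,\eps)^{-1/5}\rfloor\ge6$. For arbitrarily large $|\cS|$, there are a game with one o-d pair, six populations of fixed equal sizes, $d=J=1$, $\theta\equiv1$ and $\kappa=2$, and an information structure $\pi$, with the following property. In every garbling $\pi'$ with $C^*(\pi')\le(1+\eps)C^*(\pi)$, population $1$ has at least $|\cS|^{2^{n-3}}$ signals. Moreover, its garbling map cannot depend only on its first $n$ orders of beliefs.
\end{theorem}

The proof encodes a tree of normalized sums in the information structure. The signal at the root aggregates $4^n$ independent states, and a low equilibrium cost forces the garbling to preserve it.

\section{Optimal Information Design}\label{sec:design}
\subsection{Fixed Number of Information Systems}
\begin{theorem}\label{thm:ptas}
Fix $I,d,J,\kappa,B$ and $\eps\in(0,1)$. There is a deterministic polynomial-time algorithm that, given any network and costs of the form \eqref{eq:cost}, returns a design $\pi$ with
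\[
C^*(\pi)\le(1+\eps)\,\OPT .
\]
This holds under fixed subscriptions with any number of o-d pairs, and under free adoption.
\end{theorem}

We first record three routine facts.

\begin{lemma}\label{lem:prelim}
Fix the parameters of Theorem~\ref{thm:ptas}.
\begin{enumerate}
\item[(a)] It suffices to prove the theorem for $\theta_z(s)\in[1,M]$, with $\log M$ polynomial in the input size.
\item[(b)] For any fixed rational accuracy, responses can be computed in polynomial time.
\item[(c)] For each $\delta'>0$ there is an explicit set $\Lambda$ of feasible size vectors, with cardinality bounded in terms of $I,d,\delta'$, such that $\min_{\lambda\in\Lambda}\Psi(\pi,\lambda)\le(1+\delta')\Psi(\pi)$ for all $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We may take $\kappa$ to be an integer. Choose a rational $\delta>0$ with $6d\sqrt{7\delta}\le\eps/3$, and let $\gamma$ be given by \eqref{eq:param}. Put $\delta'=\gamma\delta/(7I)$, and take $\Lambda$ from Lemma~\ref{lem:prelim}(c).

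\underline{Step I: The linear programs.} For $\lambda,\lambda'\in\Lambda$, define two finite sets for each population.
\begin{itemize}
\item[-] The \emph{candidates} $X^i(\lambda)$ are the values of the decoder $q_T^i$, built with accuracy $\delta'$, on all words of the right format.
\item[-] The \emph{tests} $Y^i(\lambda,\lambda')$ are the values of $\Resp^i_{\lambda'}$, built with accuracy $\delta$, on all labels, all states $s_{zl}$, and all loads $x_{zl}\in X^1(\lambda)+\dots+X^I(\lambda)$.
\end{itemize}
The label sets have polynomial size, while the word lengths, sample sizes, and recursion depth are constant. By Lemma~\ref{lem:prelim}, all these sets can therefore be listed in polynomial time.

Enumerate all $\lambda\in\Lambda$, and all strategies $g=(g^i)$ of the incumbents with values in $X^i(\lambda)$. There are polynomially many pairs $(\lambda,g)$, because $I$ and $B$ are fixed. For each pair, use $X^i(\lambda)$ as the signal set of each designed TIS. A law $\sigma$ on the state and these signals defines a design $\pi_\sigma$. Let $q$ be the profile in which the incumbents play $g$ and every other population plays its signal, and let $w$ be its load. Its potential $\Phi_\sigma$ and its social cost $C_\sigma$ are linear in $\sigma$. So are the quantities
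\[
\Delta^i_\sigma(t,y)=\EE_{\pi_\sigma}\Big[\mathbf 1\{t^i=t\}\Big(\phi^s\big(w+\gamma(y-q^i(t))\big)-\phi^s(w)\Big)\Big].
\]
Minimize $C_\sigma$ over all $\sigma\ge0$ with marginal $p$, subject to
\begin{equation}\label{eq:LP}
\sum_{i=1}^I\ \sum_{t\in\cT^i}\ \min_{y\in Y^i(\lambda,\lambda')}\Delta^i_\sigma(t,y)\ \ge\ -\gamma\delta\,\Phi_\sigma
\qquad\text{for all }\lambda'\in\Lambda .
\end{equation}
With one auxiliary variable for each minimum, this is a linear program of polynomial size. The algorithm returns $\pi_\sigma$ for the best solution over all pairs $(\lambda,g)$.

\underline{Step II: Feasible solutions predict their equilibrium cost.} Let $\sigma$ satisfy \eqref{eq:LP}. Choose $\lambda'\in\Lambda$ and a profile $q^*$ for $\pi_\sigma$, with sizes $\lambda'$, such that $\Phi(q^*)\le(1+\delta)\Psi(\pi_\sigma)$. Apply Lemma~\ref{lem:descent} to $q$ and $q^*$. Each $y^i$ lies in $Y^i(\lambda,\lambda')$ and is independent of $(s,t^{-i})$ given $t^i$. Hence the left side of \eqref{eq:descent} is at least the left side of \eqref{eq:LP}, and
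\[
-\delta\Phi_\sigma\le(1+\delta)^2\Psi(\pi_\sigma)-(1-\delta)\Phi_\sigma .
\]
Since $\delta\le1/5$, this gives $\Phi_\sigma\le(1+7\delta)\Psi(\pi_\sigma)$. By \eqref{eq:VI} and Lemma~\ref{lem:stable},
\begin{equation}\label{eq:sound}
C_\sigma\ge(1-\eps/3)\,C^*(\pi_\sigma).
\end{equation}

\underline{Step III: Every design is matched by a feasible solution.} Let $\pi$ be any design. By Lemma~\ref{lem:prelim}(c) and Proposition~\ref{prop:decode}, for some $\lambda\in\Lambda$ the decoded profile has potential at most $(1+4\delta')(1+\delta')\Psi(\pi)$. Generate in advance an independent message for every possible signal of every TIS. By averaging, some realization gives a deterministic profile $\tilde q$ for $\pi$, with values in the sets $X^i(\lambda)$, such that
\begin{equation}\label{eq:pure}
\Phi(\tilde q)\le(1+7\delta')\Psi(\pi).
\end{equation}
Let $g$ be the incumbents' part of $\tilde q$. Let $\sigma$ be the joint law of $s$ and the other populations' actions $\tilde q^i(t^i)$. Because $t^0$ and $t^+$ are independent given $s$, the design $\pi_\sigma$ is the law of $s$, $t^0$, and these actions. In particular, $\Phi_\sigma=\Phi(\tilde q)$ and $C_\sigma=C(\tilde q)$.

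To verify \eqref{eq:LP}, fix $\lambda'$ and let $y^i(t)$ attain the minima. The average of the $I$ loads $w+\gamma(y^i-q^i)$ is feasible for $\pi$, with sizes $(1-\gamma/I)\lambda+(\gamma/I)\lambda'$. Its potential is therefore at least $\Psi(\pi)$. By convexity and \eqref{eq:pure}, the left side of \eqref{eq:LP} is at least
\[
I\big(\Psi(\pi)-\Phi_\sigma\big)\ge-7I\delta'\Psi(\pi)\ge-\gamma\delta\,\Phi_\sigma .
\]
Thus $\sigma$ is feasible. Lemma~\ref{lem:stable} and \eqref{eq:pure} give $C_\sigma\le(1+\eps/3)C^*(\pi)$.

It follows that the best objective value is at most $(1+\eps/3)\OPT$. By \eqref{eq:sound}, the returned design has equilibrium cost at most $\frac{1+\eps/3}{1-\eps/3}\OPT\le(1+\eps)\OPT$.
\end{proof}

The constraints \eqref{eq:LP} are only a device for predicting the equilibrium cost. We do not assume that travelers tolerate suboptimal recommendations, and the guarantee holds at every exact equilibrium of the returned design.

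By \cite{BCKS}, some restriction on the uncertainty is necessary unless P${}={}$NP. The restriction can be weakened at the price of a longer running time.

\begin{corollary}\label{cor:quasi}
Suppose that the coefficients $b_{ez}$ also depend on the state, and that each varies by at most a factor $\kappa$. Then Theorem~\ref{thm:ptas} holds with running time $n^{O(\log n)}$, where $n$ is the input size.
\end{corollary}

On the other hand, the dependence on $1/\eps$ cannot be made polynomial.

\begin{proposition}\label{prop:hard}
Unless $\mathrm{P}=\mathrm{NP}$, the design problem has no fully polynomial-time approximation scheme. This holds even for $I=d=J=1$, $\theta\equiv1$, $\kappa=2$, and a series of two-edge parallel networks.
\end{proposition}

\subsection{Individual Recommendations}
Finally, suppose that the designer can address each traveler separately. Let there be one o-d pair with unit demand, and no incumbents. A \emph{private policy} is a joint law of the state and a route flow $f$, with marginal $p$, such that
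\begin{equation}\label{eq:obey}
\EE\Big[f_r\Big(\sum_{e\in r}c_e^s(w_e)-\sum_{e\in r'}c_e^s(w_e)\Big)\Big]\le0\qquad\text{for all routes }r,r',
\end{equation}
where $w$ is the load of $f$. These policies are the Bayes correlated Wardrop equilibria of \cite{KST}. The equilibrium route flow of any information structure satisfies \eqref{eq:obey}. Let $\OPT_{\rm priv}$ be the infimum of $C(w)$ over private policies, and let $H=\max_{s,r}\sum_{e\in r}c_e^s(1)$ be the largest possible route cost.

\begin{theorem}\label{thm:private}
(a) For every private policy with load $w$, and every $I\ge d$, there is an information structure $\pi$ for $I$ equal populations such that $|C^*(\pi)-C(w)|\le6d^{3/2}H/\sqrt I$.

(b) For fixed $d,J,\kappa,\eps$, one can compute in polynomial time an information structure whose equilibrium cost is at most $\OPT_{\rm priv}+\eps H$.
\end{theorem}

\begin{proof}
(a) Given $(s,f)$, draw routes $r_1,\dots,r_I$ independently from $f$, and send $r_i$ to population $i$. Let $\hat w$ be the load when every population takes its route. Given $(s,f)$, the load $\hat w_e$ has mean $w_e$ and variance at most $w_e/I$. The derivative of $c_e^s$ on $[0,1]$ is at most $d\,c_e^s(1)$, and $\sum_ew_ec_e^s(1)\le H$. Taylor's formula therefore gives $\Phi(\hat w)\le\Phi(w)+dH/(2I)$.

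Let $v$ be an equilibrium load for this structure, so that $\Phi(v)\le\Phi(\hat w)$. By \eqref{eq:obey}, $r_i$ is a shortest route for the edge costs $\EE[c^s(w)\mid r_i]$. Hence $\EE\ip{c^s(w)}{v}\ge\EE\ip{c^s(w)}{\hat w}=C(w)$. Apply Lemma~\ref{lem:stable} with $\delta=d/I$.

(b) We may assume that $\eps<1$. Take $I=\lceil324d^3/\eps^2\rceil$, and apply Theorem~\ref{thm:ptas} with error $\eps/3$. By (a), the resulting cost is at most $(1+\eps/3)(\OPT_{\rm priv}+\eps H/3)$. This is at most $\OPT_{\rm priv}+\eps H$, because $\OPT_{\rm priv}\le H$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}
We have shown that the design question of \cite{WAO} has a polynomial-time approximation scheme on every network, for a fixed number of TISs and the class of costs \eqref{eq:cost}. The result includes the design of a new TIS that enters a market of incumbents and must attract its own subscribers. The analysis rests on three ideas: (i) regularized responses need only a bounded number of samples; (ii) their iteration separates into an encoder that ignores the network and a decoder that ignores the information structure; and (iii) the absence of further descent is a linear certificate for the equilibrium cost.

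The results have limits. The exponent of the running time is $\exp(\mathrm{poly}(1/\eps))$, so the algorithm settles approximability but is not a practical method. Theorem~\ref{thm:lower} shows that this growth is inherent in compressing arbitrary information structures, but it does not exclude a faster way to find one good design. The guarantee for individual recommendations is additive, and it requires one o-d pair. Finally, the states must be listed explicitly, so product priors with exponentially many states are covered by the compression theorem but not by the polynomial time bound.

\appendix
\section{Supplementary Material for Section~\ref{sec:approx}}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
For $u\ge2$ and $x,y\ge0$, the weighted AM--GM inequality gives $(u-2)y^u+2(xy)^{u/2}\ge u\,y^{u-1}x$. This rearranges to
\[
\frac{x^u}{u}-\frac{y^u}{u}-y^{u-1}(x-y)\ge\frac1u\big(x^{u/2}-y^{u/2}\big)^2 .
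\]
Put $V=\sum_h\EE\big[\alpha_h(s)(v_e^{(j+1)/2}-w_e^{(j+1)/2})^2\big]$. Applying the inequality with $u=j+1$ yields
\[
\frac{V}{d+1}\le\Phi(v)-\Phi(w)-\EE\ip{c^s(w)}{v-w}\le\delta H .
\]
In particular, $0\le\Phi(v)-\Phi(w)\le\delta H$. We have $|x^2-y^2|\le2y|x-y|+(x-y)^2$. By Cauchy--Schwarz and \eqref{eq:compare}, it follows that $\rho(v,w)\le2\sqrt{VC(w)}+V$. Therefore
\[
\delta H+\rho(v,w)\le\big(2\sqrt{d+1}+d+2\big)\sqrt\delta\,H\le6d\sqrt\delta\,H .
\]
Finally, the identity $C(w)=\Phi(w)+\sum_h\frac{j}{j+1}\EE[\alpha_h(s)w_e^{j+1}]$ gives $|C(v)-C(w)|\le\delta H+\rho(v,w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Fix $i$ and write $y=y^i$. Put $\bar m=\EE[\theta(s)\mid t^i]$, $R=R_{\bar m}$, and $\bar c=\EE[c^s(w)\mid t^i]$. Let $\tilde c$ be the vector $\hat c$ with $\bar m$ in place of $m$. If $\EE_z$ denotes expectation for a $z$-sample, then every function $F$ of $(s,t)$ satisfies
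\begin{equation}\label{eq:tilt}
\bar m_z\,\EE_z[F]=\EE[\theta_z(s)F\mid t^i].
\end{equation}
Hence $\EE[\tilde c\mid t^i]=\bar c$. Also, for any load $x$ that is independent of $s$ given $t^i$,
\begin{equation}\label{eq:RG}
\EE R(x)\le\EE\,G^s(x)\le\kappa\,\EE R(x).
\end{equation}
All terms of \eqref{eq:response} are nonnegative, and $\bar m\le m\le(1+\eta)\bar m$. The definition of the response therefore gives
\begin{equation}\label{eq:opt}
\ip{\tilde c}{y}+\eta R(y)\le(1+\eta)^2\big(\ip{\tilde c}{q^{*i}}+\eta R(q^{*i})\big).
\end{equation}

\underline{Step I: Sampling error.} Terms with $\ua_h=0$ vanish. For each other $h$, let $U_h=(a_h(s)/\ua_h)w_e^j$, so that $0\le U_h\le\kappa w_e^j$. Let $\xi_h$ be $\EE_zU_h$ minus the average of $U_h$ over the $k$ samples for factor $z$. Then
\[
\ip{\bar c-\tilde c}{y}=\sum_h\bar m_z\,\ua_h\,\xi_h\,y_e .
\]
Put $\tau=1+1/j\in(1,2]$. Considering separately the cases $|\xi_h|\le(\eta/2)y_e^j$ and $|\xi_h|>(\eta/2)y_e^j$, we obtain
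\[
|\xi_h|\,y_e\le\frac\eta2\,y_e^{j+1}+\frac2\eta\,|\xi_h|^\tau .
\]
This holds pointwise, so it does not matter that $y$ depends on the samples.

The von Bahr--Esseen inequality \cite{vBE} states that $\EE|\sum_lZ_l|^\tau\le2\sum_l\EE|Z_l|^\tau$ for independent centered random variables $Z_l$ and $1\le\tau\le2$. Since $U_h\ge0$, we have $\EE_z|U_h-\EE_zU_h|^\tau\le2\EE_zU_h^\tau$. Hence
\[
\EE\big[|\xi_h|^\tau\mid t^i\big]\le4k^{1-\tau}\,\EE_zU_h^\tau\le4\kappa^2k^{-1/d}\,\EE_zw_e^{j+1}.
\]
By \eqref{eq:param}, $8\kappa^2k^{-1/d}/\eta\le\eta/I$. Summing over $h$, and using \eqref{eq:tilt} and \eqref{eq:compare}, we get
\[
\EE\ip{\bar c-\tilde c}{y}\le\frac\eta2\,\EE R(y)+\frac\eta I\,C(w).
\]

Given $t^i$, the vector $y$ is independent of $(s,t^{-i})$, and $q^{*i}$ is constant. Thus $\EE\ip{\bar c}{y}=\EE\ip{c^s(w)}{y}$ and $\EE\ip{\tilde c}{q^{*i}}=\EE\ip{c^s(w)}{q^{*i}}$. Take expectations in \eqref{eq:opt}, and use \eqref{eq:RG} and $(1+\eta)^2\le1+3\eta\le2$. This gives
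\begin{equation}\label{eq:first}
\EE\ip{c^s(w)}{y}+\frac\eta2\,\EE R(y)\le(1+3\eta)\,\EE\ip{c^s(w)}{q^{*i}}+2\eta\,\EE\,G^s(q^{*i})+\frac\eta I\,C(w).
\end{equation}

\underline{Step II: Second-order error.} Since $0\le q_e^i\le w_e$, we have $|y_e-q^i_e|\le\max(w_e,y_e)$. On the segment from $w$ to $w+\gamma(y-q^i)$, the load of $e$ lies in $[0,(1+\gamma)\max(w_e,y_e)]$. Moreover, $(1+\gamma)^{d-1}\le3$. Taylor's formula, applied to each monomial, gives
\[
\phi^s\big(w+\gamma(y-q^i)\big)-\phi^s(w)\le\gamma\ip{c^s(w)}{y-q^i}+2d\gamma^2\big(G^s(w)+G^s(y)\big).
\]
By \eqref{eq:param}, $2d\gamma\le\eta/I$ and $2d\gamma\kappa\le\eta/2$. Combining this bound with \eqref{eq:RG} and \eqref{eq:first}, we obtain
\[
\frac{\Phi(w+\gamma(y-q^i))-\Phi(w)}{\gamma}\le\EE\ip{c^s(w)}{(1+3\eta)q^{*i}-q^i}+2\eta\,\EE\,G^s(q^{*i})+\frac{2\eta}{I}\,C(w).
\]

\underline{Step III: Summation.} Let $w^*$ be the load of $q^*$. Superadditivity gives $\sum_iG^s(q^{*i})\le G^s(w^*)$. Monotonicity of the costs gives $\EE\ip{c^s(w)}{w^*}\le C(w)+C(w^*)$. Convexity gives $\EE\ip{c^s(w)}{w^*-w}\le\Phi(w^*)-\Phi(w)$. The sum over $i$ of the last display is therefore at most
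\[
\Phi(w^*)-\Phi(w)+5\eta\big(C(w)+C(w^*)\big).
\]
Since $5\eta(d+1)=\delta$, inequality \eqref{eq:descent} follows from \eqref{eq:compare}.
\end{proof}

\section{Supplementary Material for Section~\ref{sec:compress}}\label{app:compress}

\begin{proof}[Initial bound in Proposition~\ref{prop:decode}]
For population $i$, let $\bar b^i=\EE[c^s(0)\mid t^i]$, and let $R^i$ be the regularizer $R$ of the preceding proof. Inequality \eqref{eq:opt} holds for $y=q_0^i$ with $\tilde c=\bar b^i$. Summing over $i$ gives
\[
\sum_i\EE\big[\ip{\bar b^i}{q_0^i}+\eta R^i(q_0^i)\big]\le2C(q^*)\le2(d+1)\Psi .
\]
We have $G^s(\sum_ix^i)\le I^d\sum_iG^s(x^i)$ for all loads $x^i$. Together with \eqref{eq:RG}, this gives
\[
\Phi(q_0)\le C(q_0)\le\sum_i\EE\big[\ip{\bar b^i}{q_0^i}+\kappa I^dR^i(q_0^i)\big]\le A\Psi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The construction checks each step of a computation by a quadratic penalty, in analogy with the Feynman--Kitaev construction \cite{KSV}.

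\underline{Step I: The game.} Let $\nu$ be a power of two, and give $\mathbb R^\nu$ the inner product $(x,y)=\nu^{-1}\sum_ex_ey_e$ and the corresponding norm. The rows of a Hadamard matrix are then orthonormal. There are $2\nu+1$ states, identified with vectors $\chi$: the zero vector, the rows, and their negatives.

Put $\alpha=1/(12n)$. The network is a series of $\nu$ blocks, and the demand is $1$. Block $e$ has an upper edge with cost $(1-2\alpha\chi_e)x$, and a parallel lower edge with cost $(1+2\alpha\chi_e)x$. Write the load of population $i$ on upper edge $e$ as $1/12+\alpha x_e^i$. Its action is then any vector $x^i\in[-n,n]^\nu$. A direct expansion gives
\begin{equation}\label{eq:ls}
C=2\Phi=C_0+2\nu\alpha^2\,\EE\Big\|\sum_{i=1}^6x^i-\chi\Big\|^2,
\end{equation}
where $C_0$ depends only on the prior. Thus an equilibrium minimizes the mean square residual in \eqref{eq:ls}. Taking all $x^i=0$ shows that $C^*\le\nu/2$.

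\underline{Step II: The information structure.} Let $X_0$ be a uniform nonzero state. Let $X_\ell$ be $2^{-\ell}$ times the sum of $4^\ell$ independent copies of $X_0$. Then $\EE X_\ell=0$ and $\EE\|X_\ell\|^2=1$. Nature picks one of the following $9n+4\le10n$ scenarios uniformly. Populations that are not mentioned receive a blank signal.
\begin{itemize}
\item[-] \emph{Input}, for each $i\le4$. The state is $\chi\sim X_0$, and population $i$ receives $(0,\chi)$.
\item[-] \emph{Sum}, for each $0\le\ell<n$. The state is $0$. Each population $i\le4$ receives $(\ell,x_i)$, with independent $x_i\sim X_\ell$. Populations $5$ and $6$ receive $(\ell+1,\frac12\sum_{i\le4}x_i)$.
\item[-] \emph{Copy}, for each $1\le\ell\le n$, $i\le4$, and $i'\in\{5,6\}$. The state is $0$, and populations $i$ and $i'$ receive the same signal $(\ell,x)$, with $x\sim X_\ell$.
\end{itemize}
Define the \emph{ideal action} after $(\ell,x)$ to be $x$ for populations $1$ to $4$, and $-x$ for populations $5$ and $6$. After a blank signal, it is $0$. The ideal actions have zero residual, but they may leave $[-n,n]^\nu$.

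Each coordinate of $X_\ell$ is a normalized sum of independent signs, so it exceeds $u$ in absolute value with probability at most $2e^{-u^2/2}$. Truncating an ideal action to $[-n,n]^\nu$ therefore causes a mean square error of at most $4e^{-n^2/2}$. Hence the equilibrium of $\pi$ has mean square residual at most $144e^{-n^2/2}$.

Now let $\pi'$ be a garbling with $C^*(\pi')\le(1+\eps)C^*(\pi)$. By \eqref{eq:ls}, its equilibrium has mean square residual at most $144e^{-n^2/2}+36n^2\eps$. Conditional on any one scenario, the mean square residual is at most
\[
r^2:=10n\big(144e^{-n^2/2}+36n^2\eps\big).
\]

\underline{Step III: Errors grow linearly with the level.} Let $E_\ell^i$ be the equilibrium action of population $i$ under $\pi'$ minus its ideal action, when its original signal is $(\ell,x)$ with $x\sim X_\ell$. The joint law of $(x,E_\ell^i)$ is the same in all scenarios in which such a signal occurs. Write $\sd(Z)=(\EE\|Z-\EE Z\|^2)^{1/2}$ and $V_\ell=\max_{i\le4}\sd(E^i_\ell)$.

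Within a scenario, actions taken after blank signals are independent of everything else, so deleting them cannot increase the standard deviation of the residual. The input scenarios therefore give $V_0\le r$. In a sum scenario, the first four errors are independent, so
\[
\sd(E^5_{\ell+1}+E^6_{\ell+1})\le2V_\ell+r .
\]
The copy scenarios give $\sd(E^i_{\ell+1}+E^{i'}_{\ell+1})\le r$ for $i\le4$ and $i'\in\{5,6\}$. All three pairs can be realized together, by garbling one signal $(\ell+1,x)$ independently for populations $i$, $5$, and $6$. The identity
\[
2E^i=(E^i+E^5)+(E^i+E^6)-(E^5+E^6)
\]
then gives $V_{\ell+1}\le V_\ell+3r/2$. Thus $V_n\le2nr$. By the choice of $n$,
\begin{equation}\label{eq:root}
V_n^2\le5760\,n^3e^{-n^2/2}+1440\,n^5\eps\le\tfrac1{16}+\tfrac1{16}=\tfrac18 .
\end{equation}

\underline{Step IV: Counting signals.} Suppose that population $1$ has $Z$ signals in $\pi'$. By \eqref{eq:root}, its action minus the constant $\EE E_n^1$ takes at most $Z$ values and approximates $X_n$ with mean square error at most $1/8$. For each value, choose a unit vector spanning a line that contains it. The squared distance from $X_n$ to the line spanned by a unit vector $v$ is $\|X_n\|^2-(v,X_n)^2$. Hence $\EE\max_v(v,X_n)^2\ge7/8$, where $v$ ranges over the chosen vectors.

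Put $u=2^n$. For a fixed unit vector $v$, the quantity $u\,(v,X_n)$ is a sum of $u^2$ independent terms. Each has absolute value at most $1$ and second moment $1/\nu$. Call a term large if its absolute value exceeds $1/(4u)$; this has probability at most $16u^2/\nu$. If $|(v,X_n)|>1/2$, then at least $u/4$ terms are large. By a union bound, this event has probability at most $(16u^4/\nu)^{u/4}$. Since $|(v,X_n)|\le u$ always, we obtain
\[
\tfrac78\le\tfrac14+u^2Z\,(16u^4/\nu)^{u/4}.
\]
For all sufficiently large $\nu$, this gives $Z\ge(2\nu+1)^{u/8}=|\cS|^{2^{n-3}}$.

\underline{Step V: Orders of beliefs.} The posterior over scenarios after $(\ell,x)$ does not depend on $x$. If $\ell\ge1$, the state is known to be $0$, and every other signal is blank or has level at least $\ell-1$. By induction, the first $\ell$ orders of beliefs of $(\ell,x)$ do not depend on $x$. If the garbling of population $1$ used only its first $n$ orders, its action at level $n$ would be independent of $X_n$. Then $V_n\ge1$, which contradicts \eqref{eq:root}.
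\end{proof}

\section{Supplementary Material for Section~\ref{sec:design}}

\begin{proof}[Proof of Lemma~\ref{lem:prelim}]
(a) Every feasible load lies in $[0,D]^{\cE}$ and puts at least $D/|\cE|$ on some edge. Hence its potential is at least
\[
\Phi_{\min}=\min_{e,s}\int_0^{D/|\cE|}c_e^s(x)\,dx>0 .
\]
Put $U=D\sum_{e,z}(b_{ez}+\kappa\sum_j\ua_{ezj}D^j)$. For a small constant $\delta_0$, add $\zeta=\delta_0\Phi_{\min}/U$ to every $\theta_z(s)$. This raises the potential and the social cost of each feasible load by at most $\delta_0\Phi_{\min}$.

For any $\pi$, an equilibrium of the perturbed game therefore has original potential at most $(1+\delta_0)\Psi(\pi)$. By Lemma~\ref{lem:stable}, the perturbation changes $C^*(\pi)$ by a factor within $1\pm7d\sqrt{\delta_0}$, uniformly in $\pi$. It thus suffices to solve the perturbed game with a smaller $\eps$. Dividing the factors by $\zeta$, and multiplying the other coefficients by $\zeta$, gives the required range.

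(b) Let $D^i$ be the demand of population $i$. If $D^i=0$, return $0$. Otherwise, write \eqref{eq:response} as $\sum_eF_e(y_e)$. Each $F_e$ is a nonzero polynomial of degree at most $d+1$, with nonnegative coefficients and $F_e(0)=0$. The minimum is at least $\min_eF_e(D^i/|\cE|)>0$.

Interpolate $F_e$ linearly at $0$ and at the points $y_0(1+\omega)^n$, $n\ge0$, until $D$ is reached. The interpolant is convex and lies between $F_e$ and $(1+\omega)^{d+1}F_e+F_e(y_0)$. Choose a constant $\omega$ with $(1+\omega)^{d+1}\le1+\eta/2$. Choose $y_0$, of polynomial bit length, so that $\sum_eF_e(y_0)$ is at most $\eta/2$ times the lower bound above. Minimizing the interpolated objective over multi-commodity flows is a linear program of polynomial size. Canceling cycles in its solution gives a valid response.

(c) Under fixed subscriptions, take $\Lambda=\{\lambda\}$. Under free adoption, choose an integer $n$ with $(1+I^2/n)^{d+1}\le1+\delta'$, and take all size vectors whose entries are multiples of $1/n$. Given any size vector, round down all entries except a largest one, which absorbs the difference. That entry is at least $1/I$, so it grows by a factor of at most $1+I^2/n$. Rescale each population's strategy accordingly. No edge load grows by more than this factor, so the potential grows by a factor of at most $1+\delta'$.
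\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
Let $\bar b=\EE[c^s(0)\mid t^i]$. Suppose that the label determines a vector $\hat b$ with $\bar b\le\hat b\le(1+\eta)\bar b$. Use $\hat b$ as the free-flow part of $\hat c$, and $\bar b$ as the free-flow part of $\tilde c$. Then $\EE[\tilde c\mid t^i]=\bar c$ and \eqref{eq:opt} still hold. The proofs of Lemma~\ref{lem:descent}, Proposition~\ref{prop:decode}, and Theorem~\ref{thm:ptas} go through unchanged, with $\max_sb_{ez}(s)$ in the definition of $U$.

It remains to construct such labels. Apply Hoeffding's inequality and a union bound over the edges. For each $z$, there is a list of $O(\kappa^2\eta^{-2}\log(2|\cE|))$ states on which the average of $b_{ez}(s)$ is within a factor $1\pm\eta/10$ of $\EE_zb_{ez}(s)$, for all $e$. Choose these lists as a function of the belief about $s$, and include them in the label. Round $\bar m$ up to powers of $1+\eta/10$ to obtain $m$. Let $\hat b$ be the $m$-weighted sum of the list averages, divided by $1-\eta/10$. It satisfies the required bounds, because $(1+\eta/10)^2/(1-\eta/10)\le1+\eta$. There are $n^{O(\log n)}$ labels, and the running time is polynomial in $n$ and the number of labels.
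\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We reduce from the following problem. Given quadruples of indices in $\{1,\dots,n\}$, with repetitions allowed, is there a sign vector in $\{\pm1\}^n$ that sums to zero on every quadruple? This is monotone 2-in-4 satisfiability, which is NP-complete by Schaefer's dichotomy theorem \cite{Sch}.

The states are the $2n$ pairs $(l,\pm)$, with the uniform prior. For a posterior $\beta$, put $x_l=\beta(l,+)-\beta(l,-)$. Let $\mathcal F$ consist of the functions $\beta(l,+)+\beta(l,-)-1/n$, one for each $l$, and the functions $\frac14\sum_{l\in Q}x_l$, one for each quadruple $Q$. The functions $x_l$ and $F\in\mathcal F$ are affine in $\beta$, take values in $[-1,1]$, and vanish at the prior. We evaluate them at a state by using its point mass.

Put $\zeta=1/(12n^2)$ and $W=160/\zeta^2$. Route a unit demand through a series of two-edge blocks, writing $u$ for the load of an edge.
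\begin{itemize}
\item[-] For each $l$, one block has costs $(3-x_l)u$ and $(3+x_l)u$. Its equilibrium cost at posterior $\beta$ is $(9-x_l^2)/6$.
\item[-] For each $F\in\mathcal F$, one block has costs $W(5+F)u$ and $W\big((3+F)u+2\big)$. Its equilibrium cost at posterior $\beta$ is
\[
W\,\frac{(5+F)^2}{8+2F}=W\Big(\frac{25}8+\frac{15F}{32}+\frac{F^2}{32(4+F)}\Big).
\]
\end{itemize}
Each slope varies by at most a factor $2$. Posteriors average to the prior, so a public policy has cost $C_0+\EE\,P(\beta)$, where $C_0$ is an explicit constant of polynomial magnitude and
\[
P(\beta)=\sum_{F\in\mathcal F}\frac{WF^2}{32(4+F)}-\frac16\sum_lx_l^2 .
\]

Suppose that a solution exists. Reveal whether the sign of the state agrees with the solution. Both posteriors have $F=0$ for all $F$, and $|x_l|=1/n$ for all $l$. Hence $\OPT\le C_0-1/(6n)$.

Suppose that no solution exists, and fix $\beta$. If some $|F|\ge\zeta$, then $P(\beta)\ge1-1/6$. Otherwise $|x_l|\le1/n+\zeta$ for all $l$. In this case some $|x_l|\le1/(2n)$. If not, the signs of $x$ would violate a quadruple $Q$, giving $|\sum_{l\in Q}x_l|\ge3/(2n)-1/n-\zeta>4\zeta$, a contradiction. Consequently,
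\[
\sum_lx_l^2\le(n-1)\Big(\frac1n+\zeta\Big)^2+\frac1{4n^2}\le\frac1n-\frac1{2n^2}.
\]
Thus $\OPT\ge C_0-1/(6n)+1/(12n^2)$.

The relative gap between the two cases is inverse polynomial, and the cost of a given policy can be computed from the formula for $P$. A fully polynomial-time approximation scheme would therefore distinguish them.
\end{proof}

\end{document}
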